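\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\vdm}{\boldsymbol{\Delta}}
\newcommand{\slalg}{\mathfrak{sl}(2,\mathbb R)}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\mathscr D}
\newcommand{\Pol}{\operatorname{Pol}}

\title{Second dose: The principal series Calogero model at any $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{principal series Calogero model} of Anous, Fliss and van der Heijden is an interacting, $\slalg$-invariant quantum mechanics of $N$ particles, so far solved for $N=2,3$. We solve it for every $N\geq4$ and every coupling $\lambda>0$. We give the Green function and the continuum eigenfunctions of its Casimir operator as explicit integrals, and prove that these eigenfunctions are orthonormal and span the continuous spectrum. For $N\geq5$ the Hilbert space consists entirely of principal series representations, each with infinite multiplicity. Four particles are exceptional: for $\lambda>7/4$ the Casimir also has bound states, which lie outside the principal series. We find all of them and their degeneracies.
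\end{abstract}

\tableofcontents

\section{Introduction}

Heavy fields on de Sitter space transform in the principal series, and solvable interacting systems carrying this representation are scarce. With one degree of freedom, it can be realized by extending conformal quantum mechanics through the origin \cite{AG,And,AS}. Anous, Fliss and van der Heijden \cite{AFH} carried this idea over to the Calogero model \cite{Cal} by also continuing the sphere of relative angles to a hyperboloid. They solved the resulting model for two and three particles.

For larger $N$ their construction ends in a partial differential equation, the Casimir equation on the hyperboloid. They gave an asymptotic argument for the plane-wave normalizability of its solutions. They left open what the solutions are, how degenerate they are, and whether the higher Calogero currents can be used to find them. That the whole spectrum lies in the principal series remained a supposition.

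\emph{The purpose of this paper is to diagonalize the model for all $N\geq4$ and $\lambda>0$.} The Green function is given in \eqref{eq:green}, the eigenfunctions in \eqref{eq:P}, and the Plancherel theorem in \eqref{eq:planch}. The supposition turns out to be true for $N\geq5$, at any coupling. For $N=4$ it is true precisely when $\lambda\leq7/4$, and the additional states are listed in \eqref{eq:bound}. The higher currents are the reason these questions can be answered: they fix the short-distance exponents of the problem in terms of four Young diagrams.

Several ingredients have a history. The angular Calogero model on the sphere was solved in \cite{FLP}. Other Lorentzian versions of Calogero and Dunkl operators, with different root data, appear in \cite{LZ,Som}. Our integral is a noncompact version of the recursion for multivariable Bessel functions \cite{OO,GK,Amri}, and we verify it by the kernel function method of \cite{HR}. Related noncompact integrals for Calogero eigenfunctions occur in \cite{FV,Bre,XCR}. The short-distance analysis draws on the first-order system of \cite{Opd} and on parabolic induction for Cherednik algebras \cite{BE}. The new elements are a solution adapted to the real form of \cite{AFH}, its identification with a function of the Casimir, and the spectral theory that follows.

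\subsection*{Primer on the free problem}

It helps to recall how hyperbolic space is treated without interactions \cite{Hel,MS,Vasy}. One starts from the decaying wave $e^{-x\cdot k}$, with $x$ and $k$ in the forward cone of Minkowski space. For null $k$, its Mellin transform in the scale of $k$ is a power of $x\cdot k$, which is an eigenfunction of the hyperbolic Laplacian. For timelike $k$, the same wave is the integral kernel of a Macdonald function of that Laplacian, much as in the functional calculus on cones \cite{Che}. The first fact supplies eigenfunctions and the second makes them complete. We will construct an interacting replacement for $e^{-x\cdot k}$ that has both properties.

\section{Hyperbolic Calogero basics}

\subsection{The model}

Set $M=N-2$ and write $x=(x_+,x_-,x_1,\dots,x_M)$, with the bilinear product $x\cdot k=\sum_i x_ik_i$. The continuation used in \cite{AFH} for general $N$ places the particles at\footnote{Our $x_+,x_-$ are their $x_2,x_1$. Their separate solution at $N=3$ uses a shifted continuation, which we do not revisit.}
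\begin{equation}\label{eq:real}
x_\pm=\pm a+ic~,\qquad x_j=i\xi_j~,\qquad 2c+\textstyle\sum_j\xi_j=0~,
\end{equation}
with $a,c,\xi_j$ real. This is Minkowski space $\mathbb R^{1,M}$, with time $\sqrt2\,a$. Let $k(v)$ be the vector with time component $1$ and spatial component $v\in\mathbb R^M$. Points of the hyperboloid $\mathbb H=\{x\cdot x=1,\ a>0\}$ are
\begin{equation}
\omega=k(v)/\epsilon~,\qquad v=n\tanh u~,\qquad \epsilon=\sqrt{1-v^2}=1/\cosh u~,\qquad n\in S^{M-1}~.
\end{equation}
Up to sign, the Vandermonde determinant factorizes as
\begin{equation}
\vdm=U\,\vdm_{\rm in}~,\qquad U(x)=(x_+-x_-)\prod_j(x_+-x_j)(x_j-x_-)~,\qquad \vdm_{\rm in}=\prod_{i<j}(x_i-x_j)~.
\end{equation}
We call $x_\pm$ the outer particles and the others inner. Since $U>0$ on $\mathbb H$, only inner particles can collide.

The Casimir operator of \cite{AFH} is $\mathcal C_2=-\frac14(A+1)$, where
\begin{equation}\label{eq:A}
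A=-|\vdm|^{-2\lambda}\,\nabla_{\mathbb H}\cdot\big(|\vdm|^{2\lambda}\nabla_{\mathbb H}\big)-\rho^2~,\qquad \rho=\lambda\frac{N(N-1)}2+\frac{N-3}2~.
\end{equation}
An eigenvalue $A=\gamma^2>0$ corresponds to the principal series weight $\Delta=\frac12(1+i\gamma)$. An eigenvalue $A=-\nu^2<0$ corresponds to the real weight $\Delta=\frac12(1+\nu)$. The generators act on one more variable, $\kappa\in\mathbb R$, with measure $|\kappa|^{(N-3)/2}\dd\kappa$:
\begin{equation}
\mathcal H=-\kappa\pa_\kappa^2-\tfrac{N-1}2\pa_\kappa+\tfrac1\kappa\big(\mathcal C_2-\tfrac{(N-5)(N-1)}{16}\big)~,\qquad \mathcal K=\kappa~,\qquad \mathcal D=-i\big(\kappa\pa_\kappa+\tfrac{N-1}4\big)~.
\end{equation}
The $\kappa$ problem is already solved \cite{AS,AFH}. For fixed $\gamma>0$, the functions
\begin{equation}\label{eq:radial}
\psi^\gamma_j(\kappa)=\frac{|\kappa|^{\frac{5-N}4-\Delta}}{\pi\sqrt2}\int_{\mathbb R}\dd z\,(1+iz)^{-j-\Delta}(1-iz)^{j-\Delta}e^{-i\kappa z}~,\qquad j\in\mathbb Z~,
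\end{equation}
satisfy $\frac12(\mathcal H+\mathcal K)\psi_j^\gamma=-j\psi_j^\gamma$ and span the even principal series $\mathcal P_\Delta$. They form an orthonormal basis because, up to the prefactor, they are Fourier transforms of one. It remains to diagonalize $A$.

At collisions we impose the usual Calogero condition: wavefunctions in the frame \eqref{eq:A} are regular and symmetric in the inner particles. We can then restrict to the chamber $\mathbb H_+=\{\xi_1>\dots>\xi_M\}$, whose boundary at infinity is a chamber $S_+\subset S^{M-1}$. The measures on these spaces are
\begin{equation}\label{eq:measure}
\dd\mu=|\vdm(\omega)|^{2\lambda}\dd\mathrm{vol}=\epsilon^{-2\rho}|v|^{M-1}|\vdm(k(v))|^{2\lambda}\dd u\,\dd n~,\qquad \dd\mu_\pa=|\vdm(k(n))|^{2\lambda}\dd n~.
\end{equation}

\subsection{The currents}

We build the currents from the Dunkl operators \cite{Dun,Ros}
\begin{equation}
T_i=\pa_i+\lambda\sum_{j\neq i}\frac{1-\sigma_{ij}}{x_i-x_j}~,
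\end{equation}
where the indices run over all $N$ particles and $\sigma_{ij}$ exchanges two of them. The $T_i$ commute, and on symmetric functions $L_p=\sum_iT_i^p$ is a differential operator. We will need the identity
\begin{equation}\label{eq:euler}
\sum_ix_iT_i=\sum_ix_i\pa_i+\lambda\Omega~,\qquad \Omega=\sum_{i<j}(1-\sigma_{ij})~.
\end{equation}
On translation-invariant functions, in the coordinates $x=r\omega$ on the forward cone,
\begin{equation}\label{eq:cone}
L_2=r^{-\rho-2}\big[(r\pa_r)^2+A\big]r^{\rho}~.
\end{equation}

\subsection{Self-adjointness}

The operator $A$ is bounded below and essentially self-adjoint on smooth, compactly supported, symmetric functions. To see this, let $A_0$ be \eqref{eq:A} with $\vdm$ replaced by $\vdm_{\rm in}$ and $\rho$ by $\rho_0=\frac12(\lambda M+1)(M-1)$. Comparing the Schr\"odinger forms of the two operators gives
\begin{equation}
U^\lambda AU^{-\lambda}=A_0-2\lambda(\lambda-1){\sum}'(\omega_i-\omega_j)^{-2}~,
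\end{equation}
where the sum is over pairs containing an outer particle. This potential is real and bounded, since each such distance is at least $a\geq1/\sqrt2$.

Now $A_0$ separates. The symmetric Dunkl harmonics $Y_\ell(n)$ are complete on the sphere \cite{Dun88}. On $\sinh^\ell u\,Y_\ell(n)f(u)$ the operator $A_0$ acts on $f$ as
$-\pa_u^2-2(\ell+\rho_0)\coth u\,\pa_u-(\ell+\rho_0)^2$.
The Jacobi transform turns this operator into multiplication by $\gamma^2$, and maps even test functions onto the even Paley--Wiener space \cite{Koo}. It is therefore nonnegative and essentially self-adjoint, which proves the claim.

\section{The exact solution}

\subsection{An interacting plane wave}

Let $\Dom_m\subset\mathbb C^{m+2}$ be the set where $x_+$ alone has the largest real part and $x_-$ alone has the smallest. For $x,k\in\Dom_m$ we define $\Phi_m(x;k)$ recursively. We begin with
\begin{equation}\label{eq:Phi0}
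\Phi_0=\frac{e^{-k_+x_+-k_-x_-}}{\Gamma(\lambda)}\int_0^\infty\dd t\,t^{\lambda-1}\Big(1+\frac t{x_+-x_-}\Big)^{\lambda-1}e^{-(k_+-k_-)t}~.
\end{equation}
To pass from level $m-1$ to level $m$, let $\mathbb E_\theta$ be the average over the simplex $\theta_i>0$, $\sum_{i=1}^m\theta_i=1$, with density proportional to $\prod\theta_i^{\lambda-1}$. Let $y_1,\dots,y_{m-1}$ be the roots of the monic polynomial $\sum_{i=1}^m\theta_i\prod_{l\neq i}(z-x_l)$, built from the inner coordinates, and put $y_\pm=x_\pm\pm t_\pm$. Then
\begin{equation}\label{eq:rec}
\Phi_m(x;k)=\frac{1}{\Gamma(\lambda)\Gamma(m\lambda)}\,\mathbb E_\theta\int_0^\infty\!\!\int_0^\infty\dd t_+\dd t_-\,(t_+t_-R)^{\lambda-1}e^{-k_m(\sum x-\sum y)}\,\Phi_{m-1}(y;k')~.
\end{equation}
Here $k'$ is $k$ with $k_m$ removed, the sums in the exponent include the outer coordinates, and
\begin{equation}\label{eq:R}
R=\frac{1+\frac{t_+}{x_+-x_-}}{1+\frac{t_+}{x_+-y_-}}\;
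\frac{\prod_{i=1}^m\big(1+\frac{t_+}{x_+-x_i}\big)\big(1+\frac{t_-}{x_i-x_-}\big)}{\prod_{j=1}^{m-1}\big(1+\frac{t_+}{x_+-y_j}\big)\big(1+\frac{t_-}{y_j-x_-}\big)}~.
\end{equation}
Each factor lies in the right half-plane and is raised to its power with the principal branch. Our replacement for the plane wave is
\begin{equation}\label{eq:Psi}
\boxed{\Psi(x;k)=U(x)^{-\lambda}\,\Phi_M(x;k)}~.
\end{equation}
It is an $N(N-1)/2$-fold absolutely convergent integral. We prove the following properties in appendix \ref{app:Psi}.
\begin{enumerate}
\item[(a)] $\Psi$ is holomorphic on $\Dom_M\times\Dom_M$ and symmetric in the inner $x_j$. It obeys $\Psi(sx;k)=\Psi(x;sk)$ for $s>0$.
\item[(b)] For every $p\geq1$, $L_p\Psi=\big(\sum_i(-k_i)^p\big)\Psi$.
\item[(c)] Let $x,k$ be of the form \eqref{eq:real}, in the closed chamber of the closed forward cone, with $\re x_+\re k_+$ bounded away from zero. Then $|\Psi(x;k)|\leq\text{const}\cdot e^{-x\cdot k}$.
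\item[(d)] If in addition $x,k$ stay in a compact set away from the walls, then as $s\to\infty$
\begin{equation}\label{eq:large}
\Psi(sx;k)=\frac{e^{-s\,x\cdot k}}{|\vdm(sx)\vdm(k)|^\lambda}\big(1+O(1/s)\big)~.
\end{equation}
\end{enumerate}

\subsection{Short distances}

At small scales the currents give much sharper information than a direct estimate of the integral. They imply a convergent expansion
\begin{equation}\label{eq:small}
s^\rho\,\Psi(sx;k)=\sum_{\delta}\sum_p s^\delta(\log s)^p\,\Psi_{\delta,p}(x;k)~,\qquad \delta\in\bigcup_\tau\,\big(\delta_\tau+\mathbb Z_{\geq0}\big)~.
\end{equation}
The convergence is locally uniform on $\Dom_M\times\Dom_M$, the coefficients are holomorphic, and $p$ is bounded. The label $\tau$ runs over the irreducible representations of $S_N$ that appear when one chooses which two particles are outer. If $\Omega_\tau$ is the value of $\Omega$ on $\tau$, and $d_\tau$ is the lowest degree in which $\tau$ occurs among polynomials, then $\delta_\tau=\rho+d_\tau-\lambda\Omega_\tau$:
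\begin{equation}\label{eq:table}
\begin{array}{c|c|c|l}
\tau&\Omega_\tau&d_\tau&\qquad\quad 2\delta_\tau\\\hline
(N)&0&0&\lambda N(N-1)+N-3\\
(N-1,1)&N&1&\lambda N(N-3)+N-1\\
(N-2,2)&2N-2&2&\lambda(N-1)(N-4)+N+1\\
(N-2,1,1)&2N&3&\lambda N(N-5)+N+3
\end{array}
\end{equation}
The proof is in appendix \ref{app:small}. For $N\geq5$ every exponent is positive. For $N=4$ the first three are positive, while the last is $\frac72-2\lambda$.

\subsection{The Green function}

The Macdonald function $K_\alpha(s)$ is even in $\alpha$, so $K_{i\sqrt A}(s)$ is a well-defined function of $A$. Choose $\nu_*\geq0$ with $A\geq-\nu_*^2$. From $K_\alpha(s)=\int_0^\infty e^{-s\cosh t}\cosh(\alpha t)\,\dd t$, its norm is at most $K_{\nu_*}(s)$. We claim that its kernel with respect to $\dd\mu$ is
\begin{equation}\label{eq:K}
\boxed{K_{i\sqrt A}(s)(\omega,\omega')=\mathcal N\,s^\rho\,\Psi(s\omega;\omega')}~,\qquad \mathcal N=\tfrac12(2\pi)^{-\frac{M-1}2}~.
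\end{equation}

Take a test function $f$ supported away from the walls, and let $F(s)$ be the result of applying the right-hand kernel to $f$. By (c), $F(s)$ is square integrable and continuous in $s$. By (a) and (b) it is smooth and symmetric, and by \eqref{eq:cone} it solves
\begin{equation}\label{eq:bessel}
\big[(s\pa_s)^2+A-s^2\big]F=0~.
\end{equation}
Since $\omega\cdot\omega'$ is the hyperbolic cosine of the geodesic distance, Laplace's method applied to (d) gives
\begin{equation}\label{eq:lap}
\sqrt{2s/\pi}\,e^sF(s)\longrightarrow f\qquad(s\to\infty)
\end{equation}
uniformly on a neighborhood of the support of $f$. Outside that neighborhood the left side is exponentially small in $L^2$, by (c). So \eqref{eq:lap} holds in $L^2$.

Let $E$ be the spectral projection of $A$ onto a bounded interval. Test functions are a core for $A$, so \eqref{eq:bessel}, read weakly, passes to $EF$. It then becomes an ordinary differential equation with bounded coefficients. The function $K_{i\sqrt A}(s)Ef$ solves the same equation with the same limit. Hence $Z=\sqrt s\,E(F-K_{i\sqrt A}f)$ satisfies $Z''=Z-s^{-2}(A+\frac14)Z$ and $e^sZ\to0$. It follows that
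\begin{equation}
Z(s)=-\int_s^\infty\frac{\dd t}{t^2}\,\sinh(t-s)\,\big(A+\tfrac14\big)Z(t)~.
\end{equation}
The supremum of $e^t\|Z(t)\|$ over $t\geq s$ is then at most $\text{const}/s$ times itself. So $Z$ vanishes for large $s$, and therefore for all $s$. As $E$ and $f$ were arbitrary, \eqref{eq:K} follows. In particular $\Psi(s\omega;\omega')$ is real and symmetric under $\omega\leftrightarrow\omega'$.

The Wronskian of two Bessel equations gives $\int_0^\infty I_\nu K_\alpha\,\dd s/s=(\nu^2-\alpha^2)^{-1}$ for $\re\nu>|\re\alpha|$. For $\re\nu>\nu_*$ we thus obtain the Green function
\begin{equation}\label{eq:green}
\boxed{G_\nu\equiv(A+\nu^2)^{-1}=\mathcal N\int_0^\infty\frac{\dd s}s\,I_\nu(s)\,s^\rho\,\Psi(s\omega;\omega')}~,
\end{equation}
where the integral converges in operator norm.

The part of this integral with $s\geq1$ is entire in $\nu$, because $I_\nu K_{\nu_*}=O(1/s)$. In the part with $s\leq1$ we insert \eqref{eq:small} and the power series of $I_\nu$. For compactly supported $f$, this continues $G_\nu f$ meromorphically to all $\nu$ as a locally square-integrable function. Its poles are confined to the real points
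\begin{equation}\label{eq:poles}
\nu\in\bigcup_\tau\,\big(-\delta_\tau-\mathbb Z_{\geq0}\big)~.
\end{equation}

\paragraph{Summary:} There are no poles on the imaginary axis away from the origin, so by Stone's formula the spectrum of $A$ in $(0,\infty)$ is purely absolutely continuous. If $N\geq5$, or if $N=4$ and $\lambda<7/4$, there are no poles with $\nu\geq0$ either. In those cases $A$ has no other spectrum and no eigenvalue at zero.

\subsection{The principal series states for general \texorpdfstring{$N$}{N} and \texorpdfstring{$\lambda$}{lambda}}

We now take the momentum to be null. For $\gamma>0$ and $n\in S_+$, define
\begin{equation}\label{eq:P}
\boxed{P_\gamma(\omega;n)=\frac{(2\pi)^{-M/2}}{\Gamma(i\gamma)}\int_0^\infty\dd t\,t^{\rho+i\gamma-1}\,\Psi\big(\omega;t\,k(n)\big)}~.
\end{equation}
The integral converges at infinity by (c), and at zero when all $\delta_\tau$ are positive. In the remaining case, $N=4$ and $\lambda\geq7/4$, it is defined by analytic continuation in $\gamma$, using \eqref{eq:small} near $t=0$. As a function on the cone it is homogeneous of degree $-\rho-i\gamma$, and $L_2$ annihilates it because $k(n)$ is null. By \eqref{eq:cone}, $AP_\gamma=\gamma^2P_\gamma$. These are the solutions of the Casimir equation.

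Let $\mathscr H_{\rm ac}$ be the spectral subspace of $A$ for $(0,\infty)$, and set $\mathcal Ff(\gamma,n)=\int\overline{P_\gamma(\omega;n)}f(\omega)\,\dd\mu$. The statement of orthonormality and completeness is
\begin{equation}\label{eq:planch}
\boxed{\mathcal F:\ \mathscr H_{\rm ac}\to L^2\big(\mathbb R_+\times S_+,\ \dd\gamma\,\dd\mu_\pa\big)\ \text{ is unitary, and }\ \mathcal FA=\gamma^2\mathcal F}~.
\end{equation}

To prove it, take $f$ with compact support and write $\hat f(k)=\int\Psi(\omega;k)f(\omega)\,\dd\mu$. Use the symmetry of the kernel in \eqref{eq:green} and substitute $s=\epsilon t$. This gives
\begin{equation}
(G_\nu f)\big(k(v)/\epsilon\big)=\epsilon^{\rho+\nu}g_\nu(v)~,\qquad g_\nu(v)=\mathcal N\int_0^\infty\frac{\dd t}t\,\epsilon^{-\nu}I_\nu(\epsilon t)\,t^\rho\hat f\big(t\,k(v)\big)~.
\end{equation}
By (c), $\hat f(tk(v))$ decays exponentially in $t$, uniformly for $|v|\leq1$. Also $\epsilon^{-\nu}I_\nu(\epsilon t)\to(t/2)^\nu/\Gamma(1+\nu)$ as $\epsilon\to0$. Away from the poles, $g_\nu(v)$ is therefore jointly continuous up to $|v|=1$, and
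\begin{equation}
|g_{-i\gamma}(n)|^2=\frac\pi{2\gamma^2}\,|\mathcal Ff(\gamma,n)|^2~.
\end{equation}
Now put $\nu=\beta-i\gamma$ with $\beta>0$. The resolvent identity reads
\begin{equation}
\operatorname{Im}\langle f,G_\nu f\rangle=2\beta\gamma\,\|G_\nu f\|^2~.
\end{equation}
As $\beta\to0$, any compact region drops out of the right side, since $G_\nu f$ stays locally bounded in $L^2$. At large $u$ the factor $\epsilon^{2\rho}$ cancels against \eqref{eq:measure}, and $2\beta\int^\infty\epsilon^{2\beta}\dd u\to1$. The limit is thus $\gamma\int|g_{-i\gamma}|^2\dd\mu_\pa$. By Stone's formula, the spectral measure of $f$ on $(0,\infty)$ is
\begin{equation}
\frac{2\gamma^2}\pi\,\dd\gamma\int_{S_+}|g_{-i\gamma}|^2\,\dd\mu_\pa=\dd\gamma\int_{S_+}|\mathcal Ff(\gamma,n)|^2\,\dd\mu_\pa~.
\end{equation}
After polarization, this shows that $\mathcal F$ is an isometry on $\mathscr H_{\rm ac}$ that intertwines $A$ with $\gamma^2$. In appendix \ref{app:onto} we show that it is onto.

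The case $\lambda=1$ provides a check. There $R$ drops out, and the average over $\theta$ is the Harish-Chandra--Itzykson--Zuber determinant. We find
\begin{equation}
P_\gamma\big|_{\lambda=1}=\frac{\Gamma\big(\frac{N-3}2+i\gamma\big)}{(2\pi)^{M/2}\,\Gamma(i\gamma)}\;\frac{\sum_{\sigma\in S_M}\operatorname{sgn}(\sigma)\,\big(\omega\cdot\sigma k(n)\big)^{-\frac{N-3}2-i\gamma}}{|\vdm(\omega)\vdm(k(n))|}~.
\end{equation}
These are antisymmetrized Helgason waves, as expected when the inner particles are free fermions.

\paragraph{Summary:} For $N\geq5$ and any $\lambda>0$, the states $\psi_j^\gamma(\kappa)P_\gamma(\omega;n)$ are a complete, delta-normalized basis. The Hilbert space of the model is
\begin{equation}\label{eq:decomp}
\boxed{\int_{\mathbb R_+}^\oplus\dd\gamma\ \mathcal P_{\frac12(1+i\gamma)}\otimes L^2(S_+,\dd\mu_\pa)}~.
\end{equation}
Each principal series occurs with infinite multiplicity, labeled by a direction on the $(N-3)$-sphere.

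\subsection{\texorpdfstring{$N=4$}{N=4}}

For four particles, \eqref{eq:decomp} describes the continuous part of the spectrum. The last family of poles in \eqref{eq:poles} can now reach positive $\nu$. In appendix \ref{app:four} we show that every such pole is present and that zero is never an eigenvalue. The complete point spectrum is
\begin{equation}\label{eq:bound}
\boxed{A=-\nu_l^2~,\qquad \nu_l=2\lambda-\tfrac72-l>0~,\qquad l=0,1,2,\dots~,\qquad \text{degeneracy }\lfloor l/4\rfloor+1}~.
\end{equation}
These states have the real weights $\Delta=\lambda-\frac54-\frac l2$. The four-particle model is therefore made purely of principal series states if and only if $\lambda\leq7/4$.

At $\lambda=2$, for example, there is one bound state, with $A=-\frac14$. Evaluating \eqref{eq:ground} below by residues gives the wavefunction
\begin{equation}
\frac{2a|S|^2-\re S}{\prod_{i\neq+}|\omega_+-\omega_i|^4}~,\qquad S=\sum_{i\neq+}\frac1{\omega_+-\omega_i}~.
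\end{equation}
It is positive because $\re S>1/(2a)$. It decays as $\epsilon^{13}$, and $\rho=25/2$, so it is indeed normalizable.

\section{Discussion}

We have diagonalized the principal series Calogero model for all $N\geq4$ and $\lambda>0$ using one joint eigenfunction of the Calogero currents. Its behavior at large distances gave the Green function. Its behavior at short distances determined which representations occur. We close with what this does and does not settle.

\subsection*{The role of the currents}

It was suggested in \cite{AFH} that the third current might act as a ladder operator. There is a precise version of this. Let $\Pi_\nu(x;n)=\int_0^\infty t^{\rho+\nu-1}\Psi(x;tk(n))\,\dd t$, which is a zero-energy solution on the cone. Property (b) gives
\begin{equation}
L_p\,\Pi_\nu=\Big(\sum_i\big(-k_i(n)\big)^p\Big)\,\Pi_{\nu+p}~.
\end{equation}
So $L_p$ preserves $n$ and shifts $\Delta$ by $p/2$, off the principal axis. By \eqref{eq:decomp}, the $N-3$ coordinates of $n$ define commuting self-adjoint conserved quantities on the continuum. Together with $\mathcal C_2$ and $\mathcal H+\mathcal K$ they form a complete set. They are defined through $\mathcal F$, however, and we have not constructed self-adjoint versions of the differential operators $L_p$ across $\kappa=0$.

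\subsection*{Partition functions and large $N$}

The multiplicity space in \eqref{eq:decomp} is infinite dimensional, so a trace over the Hilbert space needs a regulator beyond the Harish-Chandra character. The poles \eqref{eq:poles} are natural input for such a calculation, which we have not carried out. One possible obstacle to a large-$N$ limit is now removed: from five particles on, no coupling is strong enough to produce states outside the principal series.

\appendix

\section{Properties of the interacting plane wave}\label{app:Psi}

\subsection{Convergence and holomorphy}

The roots $y_j$ lie in the convex hull of the inner $x_i$, because $\sum_i\theta_i/(z-x_i)$ cannot vanish outside it. Hence $y\in\Dom_{m-1}$, and the gaps between the real parts of outer and inner coordinates never shrink. Unrolling the recursion gives
\begin{equation}\label{eq:unroll}
\Phi_M=c_M\,e^{-k_+x_+-k_-x_-}\,\mathbb E\bigg[e^{-\sum_mk_mz_m}\int\prod_\alpha\frac{t_\alpha^{\lambda-1}e^{-t_\alpha\alpha(k)}\dd t_\alpha}{\Gamma(\lambda)}\;\mathcal R^{\lambda-1}\bigg]~,\qquad c_M=\prod_{m=1}^M\frac{\Gamma(\lambda)}{\Gamma(m\lambda)}~.
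\end{equation}
Here $\alpha(k)$ runs over the $2M+1$ linear factors of $U(k)$, and $z_m$ is the sum of the inner coordinates at level $m$ minus the same sum at level $m-1$. The function $\mathcal R$ is a finite product of factors $(1+t_\alpha/w)^{\pm1}$. If the gaps in $x$ are at least $a$, then $\re w\geq a$, and so $|\log(1+t/w)|\leq\log(1+t/a)$. For a constant $C$ depending on $N$ and $\lambda$, we conclude that
\begin{equation}\label{eq:Rbound}
|\mathcal R^{\lambda-1}-1|\leq\Big(1+\sum_\alpha t_\alpha/a\Big)^C-1~.
\end{equation}
The integral therefore converges locally uniformly in $x$, $k$ and $\lambda$, for $\re\lambda>0$.

By induction, the integrand of \eqref{eq:rec} is holomorphic and symmetric in the $y_j$. It is then holomorphic in their elementary symmetric functions, which are polynomials in $x$. So $\Phi_m$ is holomorphic, including at collisions. It is symmetric because the distribution of $\theta$ is. Rescaling the $t_\alpha$ gives the last statement of (a).

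\subsection{The eigenvalue equations}

Write $J_p=\vdm^\lambda L_p\vdm^{-\lambda}$. Heckman's formula \cite{Hec} states that $J_p=\frac1{p!}(\operatorname{ad}\frac12J_2)^p\sum_ix_i^p$. Since $J_2=\sum_i\pa_i^2-2\lambda(\lambda-1)\sum_{i<j}(x_i-x_j)^{-2}$, the operator $J_p$ is invariant under $\lambda\to1-\lambda$, and its transpose is $(-1)^pJ_p$.

We next recall the kernel identity, with a short proof. For two sets of variables of any sizes, let $C=\prod_{i,l}|x_i-y_l|^{-g}$ and $C_{il}=C/(x_i-y_l)$. For Dunkl operators of coupling $g$, direct differentiation gives
\begin{equation}
T^x_iC=-g\sum_lC_{il}~,\qquad T^y_lC=g\sum_iC_{il}~,\qquad (T_i^x+T_l^y)\,C_{il}=0~.
\end{equation}
Hence $\sum_i(T^x_i)^pC=-g\sum_{i,l}(-T_l^y)^{p-1}C_{il}=\sum_l(-T_l^y)^pC$. Taking $g=1-\lambda$, we find
\begin{equation}\label{eq:kernelid}
J_p^x\Lambda=(-1)^pJ_p^y\Lambda~,\qquad \Lambda(x,y)=|\vdm(x)\vdm(y)|^{1-\lambda}\prod_{i,l}|x_i-y_l|^{\lambda-1}~.
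\end{equation}

Now take $k$ real and $x_+>x_1>\dots>x_m>x_-$ real. By the Dixon--Anderson formula \cite{Ander}, the roots $y_j$ interlace the $x_i$ and have density
\begin{equation}\label{eq:DA}
\frac{\Gamma(m\lambda)}{\Gamma(\lambda)^m}\,\vdm_{\rm in}(x)^{1-2\lambda}\,\vdm_{\rm in}(y)\prod_{i,j}|x_i-y_j|^{\lambda-1}~.
\end{equation}
In terms of $\varphi_m=\vdm_{\rm in}^\lambda\Phi_m$, the recursion becomes
\begin{equation}\label{eq:recreal}
\varphi_m(x)=\Gamma(\lambda)^{-m-1}\int\dd y\,\Lambda(x,y)\,e^{-k_m(\sum x-\sum y)}\,\varphi_{m-1}(y)~,
\end{equation}
integrated over $y_+>x_+$, $y_-<x_-$ and $x_j>y_j>x_{j+1}$. Equation \eqref{eq:Phi0} has the same form, with a single $y>x_+$, the seed $e^{-k_+y}$, and $k_-$ in place of $k_m$.

Let $\mathsf d=\min|x_i-y_l|$. Near the boundary of the integration region, $\Lambda=O(\mathsf d^{\lambda-1})$. This includes the corners where two $y$'s approach one $x_i$ at distances $d,d'$, since $dd'/(d+d')\leq\min(d,d')$. Each derivative, and each inverse power of $y_l-y_{l'}$, costs at most one power of $\mathsf d$. At infinity the integrand and its derivatives decay exponentially. For $\lambda>N+2$ and $p\leq N$ we may therefore differentiate under the integral, apply \eqref{eq:kernelid}, and integrate by parts without boundary terms.

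Conjugation by $e^{k_m\sum x}$ shifts every Dunkl operator by $k_m$. By induction, $e^{k_m\sum y}\varphi_{m-1}$ has joint spectrum $k_m-k'$. Integration against $\Lambda$ preserves the power sums, and so appends a zero to this spectrum. The remaining exponential shifts it to $-k$. This proves (b) for real arguments, large $\lambda$ and $p\leq N$, which generates all $p$. The general case follows by analytic continuation in $x$, $k$ and $\lambda$.

\subsection{Large distances}

Let $x$ be as in \eqref{eq:real}, and write $k_\pm=\pm b+ic'$ and $k_j=i\eta_j$. We have $\re\alpha(k)\geq b$, and $U(k)$ is comparable to $b^{2M+1}$ in the closed forward cone. Equations \eqref{eq:unroll} and \eqref{eq:Rbound} then give, for $ab$ bounded away from zero,
\begin{equation}\label{eq:factor}
\Psi(x;k)=\frac{e^{-2ab+2cc'}}{(U(x)U(k))^\lambda}\;c_M\,\mathbb E\big[e^{-\sum k_mz_m}\big]\Big(1+O\big(\tfrac1{ab}\big)\Big)~.
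\end{equation}
We have used the fact that the exponential being averaged is positive.

The inner coordinates at level $m$ are $i\xi_j^{(m)}$, and successive levels interlace. The differences $t_{jm}=\xi_j^{(m)}-\xi_j^{(m-1)}$, for $j<m$, are therefore nonnegative, and
\begin{equation}
-\sum_mk_mz_m=\sum_j\xi_j\eta_j-\sum_{j<m}(\eta_j-\eta_m)\,t_{jm}~.
\end{equation}
For ordered $\eta$ the last sum is nonnegative. Together with $U(x)U(k)\geq(ab)^{2M+1}$, this proves (c). For distinct $\xi_j$, multiplying the densities \eqref{eq:DA} shows that near $t_{jm}=0$ the measure $c_M\mathbb E$ is
\begin{equation}
|\vdm_{\rm in}(x)|^{-\lambda}\prod_{j<m}\frac{t_{jm}^{\lambda-1}\dd t_{jm}}{\Gamma(\lambda)}\,\big(1+O(t)\big)~.
\end{equation}
Replacing $k$ by $sk$ and applying Watson's lemma proves (d).

\section{The short-distance exponents}\label{app:small}

Let $\widetilde\Dom$ be the union of the $N(N-1)$ disjoint images of $\Dom_M$ under $S_N$. Extend $\Psi$ to a symmetric function of $x\in\widetilde\Dom$. The Dunkl operators act on holomorphic functions on this set.

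Choose a basis $q_\alpha$ of the polynomials as a module over the symmetric polynomials. By (b), every $q(T)\Psi$ is a combination of the $q_\alpha(T)\Psi$, with coefficients polynomial in $k$. Let $Y(s)$ be the vector with components $(q_\alpha(T)\Psi)(s\,wx;k)$, for $w\in S_N$. Then \eqref{eq:euler} gives
\begin{equation}
s\,\pa_sY=\big(-\lambda\Omega+sB(x,k)\big)Y~,
\end{equation}
where $\Omega$ is a constant symmetric matrix and $B$ is polynomial in $(x,k)$. This system has a regular singularity at $s=0$. Its residue does not depend on $(x,k)$, so the Frobenius recursion only divides by constants. We obtain an expansion of the form \eqref{eq:small}, locally uniform and with holomorphic coefficients. The exponents lie in finitely many real progressions bounded below, which we must now identify.

Let $\mathcal M$ be the space of holomorphic functions on $\widetilde\Dom$ that are annihilated by all homogeneous $q(T)$ of sufficiently high degree. Each $\Psi_{\delta,p}$ lies in $\mathcal M$. Indeed, if $q$ has degree $d$, then $q(T)\Psi_{\delta,p}$ is a coefficient of $s^{\delta-\rho-d}$ in $(q(T)\Psi)(sx)$, and the exponents of the latter have a lower bound independent of $q$. For given $\delta$, the coefficient of the highest power of $\log s$ is homogeneous of degree $\delta-\rho$. It therefore suffices to find the possible degrees $h$ of a nonzero, symmetric, homogeneous $f\in\mathcal M$.

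Let $\mathcal O$ be the $S_N$-orbit of the point $(1,-1,0,\dots,0)$. Some $q(T)f$ is nonzero on $\mathcal O$. To see this, let $f_0$ be the leading Taylor polynomial of $f$ at a point $o\in\mathcal O$, and let $q$ have the same degree. Transpositions that move $o$ do not lower the order of vanishing, so $(q(T)f)(o)=q(T')f_0$, where $T'$ are the Dunkl operators of the stabilizer of $o$. For $\lambda\geq0$, only constants are annihilated by all $T_i'$ \cite{Ros}. Hence some $q$ gives a nonzero result.

Let $d$ be the largest degree for which the map
\begin{equation}\label{eq:map}
\Pol_d\longrightarrow\mathbb C[\mathcal O]~,\qquad q\longmapsto q(T)f\big|_{\mathcal O}
\end{equation}
is nonzero, where $\Pol_d$ denotes homogeneous polynomials of degree $d$. This map is $S_N$-equivariant. Apply \eqref{eq:euler} to $q(T)f$ and restrict to $\mathcal O$. The left side vanishes because $d$ is maximal, leaving
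\begin{equation}\label{eq:degree}
(h-d+\lambda\Omega)\,q(T)f\big|_{\mathcal O}=0~.
\end{equation}
So $h=d-\lambda\Omega_\tau$ for some $\tau$ that occurs in both $\mathbb C[\mathcal O]$ and $\Pol_d$. By Young's rule, $\mathbb C[\mathcal O]$ contains exactly the four diagrams in \eqref{eq:table}, the second twice and the others once. The value $\Omega_\tau$ is $\binom N2$ minus the sum of the contents of $\tau$, and $d\geq d_\tau=\sum_i(i-1)\tau_i$. This proves \eqref{eq:small} and \eqref{eq:table}.

\section{Surjectivity of the eigenfunction transform}\label{app:onto}

Suppose that $\Xi(\gamma,n)$ is orthogonal to the range of $\mathcal F$. The range is closed and invariant under multiplication by bounded functions of $\gamma$. Using a countable dense set of test functions, we see that for almost every $\gamma$
\begin{equation}\label{eq:null}
\int_{S_+}P_\gamma(\omega;n)\,\Xi(\gamma,n)\,\dd\mu_\pa(n)=0\qquad\text{for all }\omega~.
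\end{equation}
Fix such a $\gamma$. Put $\omega=k(wn')/\epsilon$ with $w=\tanh u$, and integrate against a test function $\phi(n')$ supported inside $S_+$. Substituting $t=\epsilon s$ in \eqref{eq:P}, and dropping a nonzero factor, turns $P_\gamma$ into
\begin{equation}\label{eq:smear}
\int_0^\infty\dd s\,s^{i\gamma-1}W(s,w,n)~,\qquad W=s^\rho\int_{S_+}\Psi\big(s\,k(wn');k(n)\big)\,\phi(n')\,\dd\mu_\pa(n')~.
\end{equation}
We have $k(wn')\cdot k(n)=(1-w)+w(1-n\cdot n')$. Use (d) and Laplace's method for $n$ near the support of $\phi$, and (c) for other $n$. Uniformly in $n$, in $\frac12\leq w\leq1$ and in $s\geq1$, the result is
\begin{equation}
W=e^{-s(1-w)}\big[\phi_w(n)+O(s^{-1/2})\big]~,\qquad \phi_w(n)=\Big(\frac{2\pi}w\Big)^{\frac{M-1}2}\bigg|\frac{\vdm(k(n))}{\vdm(k(wn))}\bigg|^\lambda\phi(n)~.
\end{equation}
The contribution of the error term to \eqref{eq:smear} has a limit as $w\to1$, by dominated convergence. So does the contribution of $s\leq1$, by \eqref{eq:small}. The main term is an incomplete gamma function. Altogether \eqref{eq:smear} equals
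\begin{equation}
(2\pi)^{\frac{M-1}2}\,\Gamma(i\gamma)\,(1-w)^{-i\gamma}\phi(n)+\tilde\phi(n)+o(1)~,
\end{equation}
where $\tilde\phi$ is bounded and independent of $w$, and the error tends to zero boundedly in $n$. The phase $(1-w)^{-i\gamma}$ has no limit as $w\to1$. Hence \eqref{eq:null} forces $\int\phi\,\Xi\,\dd\mu_\pa=0$ for every $\phi$, and $\Xi=0$.

\section{The four-particle bound states}\label{app:four}

Here $N=4$ and $\rho=6\lambda+\frac12$. Let $\mathcal I_h\subset\mathcal M$ be the symmetric, translation-invariant functions that are homogeneous of degree $h$. Let $Q=\sum x_i^2-\frac14(\sum x_i)^2$. Multiplication by polynomials preserves $\mathcal M$, so $Q\,\mathcal I_{h-2}\subset\mathcal I_h$. An element of $\mathcal I_h$ is determined by its restriction to $\mathbb H$, by analyticity.

\subsection{Reduction to homogeneous functions}

By \eqref{eq:poles}, the negative spectrum of $A$ consists of finitely many eigenvalues $-\nu^2$, with projections $E_\nu$. As $s\to0$, we have in the strong topology
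\begin{equation}
K_{i\sqrt A}(s)=\sum_{\nu>0}K_\nu(s)\,E_\nu-E_0\log s+o(\log s)~.
\end{equation}
This follows from $|K_{i\gamma}(s)|\leq K_0(s)$ and the boundedness of $K_{i\gamma}(s)$ for each $\gamma>0$. The unbounded terms of $K_\nu(s)$ are $s^{-\nu},s^{-\nu+2},\dots$, without logarithms.

Compare this with \eqref{eq:K} and \eqref{eq:small}. Working down from the largest $\nu$, the kernel of $E_\nu$ is a combination of the $\Psi_{-\nu-2j,0}$ with $j\geq0$. The kernel of $E_0$ is $-\mathcal N\Psi_{0,1}$. In each case the coefficients of higher logarithms vanish, so these functions are homogeneous in $x$. Multiply them by powers of $Q$, which equals one on $\mathbb H$. For compactly supported $f$ and $\nu\geq0$, we conclude that $E_\nu f$ is the restriction of some $F\in\mathcal I_{-\rho-\nu}$.

Any such $F$ satisfies $F(\omega)=\epsilon^{\rho+\nu}F(k(v))$, where $F(k(v))$ is analytic on all of $\mathbb R^2$. For $\nu>0$ it is normalizable, by \eqref{eq:measure}. By \eqref{eq:cone} and essential self-adjointness, it is an eigenfunction exactly when $L_2F=0$.

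For $\nu=0$, write a nonzero $F(k(v))$ as $(1-v^2)^jg(v)$, with $g$ not identically zero on the unit circle. Normalizability requires $j\geq1$. But near a generic point of the circle, $A(\epsilon^{\rho+2j}g)=\epsilon^{\rho+2j}(-4j^2g+O(\epsilon^2))$, which is not zero. So zero is never an eigenvalue.

\subsection{Counting the states}

Let $h<-\rho$, and let $\tau=(2,1,1)$. In \eqref{eq:degree} the other three diagrams are excluded, so $\mathcal I_h=0$ unless $d=h+8\lambda$ is an integer with $3\leq d<2\lambda-\frac12$. We may thus assume $\lambda>7/4$. From now on $\Pol_d$ denotes polynomials on the hyperplane $\sum x_i=0$, extended by translation invariance. Since $\sum T_i$ annihilates $\mathcal I_h$, the map \eqref{eq:map} descends to this space. It embeds $\mathcal I_h$ into $\operatorname{Hom}_{S_4}(\Pol_d,\tau)$, which gives
\begin{equation}\label{eq:dim}
\dim\mathcal I_h\leq\dim(\Pol_d\otimes\tau)^{S_4}~.
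\end{equation}

To prove equality we construct the states, using contour integrals of the kind that give singular vectors of Cherednik algebras \cite{CE}. Define
\begin{equation}
w_+(t)=(x_+-t)^{-\lambda}\prod_{i\neq+}(t-x_i)^{-\lambda}~,\qquad w_-(t)=(t-x_-)^{-\lambda}\prod_{i\neq-}(x_i-t)^{-\lambda}~,
\end{equation}
and
\begin{equation}
\phi_i^\pm=\int_{\Gamma_\pm}\frac{\dd t}{2\pi i}\,\frac{w_\pm(t)}{t-x_i}~,\qquad \chi_{il}=\phi_i^+\phi_l^--\phi_l^+\phi_i^-~.
\end{equation}
Here $\Gamma_\pm$ is an upward vertical line separating $x_\pm$ from the other three points. These definitions extend equivariantly to $\widetilde\Dom$.

For $j\neq i$, partial fractions give $T_j\phi_i^\pm=0$. Translation invariance then gives $T_i\phi_i^\pm=0$. The $\chi_{il}$ are also annihilated by every $T_j$. Indeed, the correction to the Leibniz rule involves $(1-\sigma_{jm})\phi_i^+\,(1-\sigma_{jm})\phi_l^-$, which is symmetric in $i$ and $l$ and cancels.

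The $\chi_{il}$ do not all vanish. For real $x$, write each power in the integrand as a Laplace transform. The integral over $t$ then yields the overlap of two positive functions on a half-line, up to the sign of $t-x_i$. This gives $\phi_+^+<0$, $\phi_1^+>0$, $\phi_+^-<0$ and $\phi_1^-<0$, so that $\chi_{+1}>0$. Moreover $\sum_i\phi_i^\pm=0$, because its integrand is a total derivative. The $\chi_{il}$ therefore span the exterior square of the reflection representation, which is $\tau$. They have degree $-8\lambda$.

Multiplication now maps $\Pol_d\otimes\tau$ into $\mathcal M$, and
\begin{equation}
T_i(q\chi)=(\pa_iq)\,\chi+\lambda\sum_{j\neq i}\frac{q-\sigma_{ij}q}{x_i-x_j}\,\sigma_{ij}\chi~.
\end{equation}
The right side defines operators on $\bigoplus_d\Pol_d\otimes\tau$ that preserve the kernel of this map and satisfy $\sum x_iT_i=d-8\lambda+\lambda\Omega$. A kernel element of lowest degree $d\geq1$ is annihilated by them, so $d=\lambda(8-\Omega)$. For $S_4$ the eigenvalues of $\Omega$ are $0,4,6,8,12$, which forces $d\geq2\lambda$. This lies outside our range, so \eqref{eq:dim} is an equality.

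By Solomon's theorem \cite{Sol}, the invariant two-forms are freely generated over the invariant polynomials by $\dd p_2\wedge\dd p_3$, $\dd p_2\wedge\dd p_4$ and $\dd p_3\wedge\dd p_4$, where $p_j=\sum x_i^j$. Hence
\begin{equation}
\sum_d\dim(\Pol_d\otimes\tau)^{S_4}\,z^d=\frac{z^3+z^4+z^5}{(1-z^2)(1-z^3)(1-z^4)}~.
\end{equation}
If $L_2F=0$, then $L_2(Q^jF)=4j(j+\rho+\deg F)\,Q^{j-1}F$. This coefficient is nonzero when $j\geq1$ and $\deg(Q^jF)<-\rho$. By induction on the degree, $L_2:\mathcal I_h\to\mathcal I_{h-2}$ is onto. Its kernels are therefore counted by the series above times $1-z^2$, that is, by
\begin{equation}
\frac{z^3}{(1-z)(1-z^4)}=\sum_{l\geq0}\big(\lfloor l/4\rfloor+1\big)\,z^{l+3}~.
\end{equation}
Since $\nu=-\rho-h=2\lambda-\frac12-d$, setting $d=l+3$ proves \eqref{eq:bound}. The ground state is $\sum_{i,l}\chi_{il}\,x_ix_l^2$. Integrating by parts, it is proportional to
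\begin{equation}\label{eq:ground}
\int_{\Gamma_+}\dd t\int_{\Gamma_-}\dd t'\,(t-t')\,w_+(t)\,w_-(t')~.
\end{equation}

\begin{thebibliography}{99}\small
\bibitem{AG} K.~Andrzejewski and J.~Gonera, \emph{On the geometry of conformal mechanics}, arXiv:1108.1299.
\bibitem{And} K.~Andrzejewski, \emph{Quantum conformal mechanics emerging from unitary representations of $SL(2,\mathbb R)$}, Annals Phys. 367 (2016) 227.
\bibitem{AS} T.~Anous and J.~Skulte, \emph{An invitation to the principal series}, SciPost Phys. 9 (2020) 028.
\bibitem{AFH} T.~Anous, J.~R.~Fliss and J.~van der Heijden, \emph{Medicine show: A Calogero model with principal series states}, arXiv:2507.17811.
\bibitem{Cal} F.~Calogero, \emph{Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials}, J. Math. Phys. 12 (1971) 419.
\bibitem{FLP} M.~Feigin, O.~Lechtenfeld and A.~P.~Polychronakos, \emph{The quantum angular Calogero--Moser model}, JHEP 07 (2013) 162.
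\bibitem{LZ} O.~Lechtenfeld and D.~Zagier, \emph{A hyperbolic Kac--Moody Calogero model}, arXiv:2203.06519.
\bibitem{Som} P.~Somberg, \emph{Finite reflection groups and the Dunkl--Laplace differential-difference operators in conformal geometry}, arXiv:1305.0734.
\bibitem{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997) 69.
\bibitem{GK} T.~Guhr and H.~Kohler, \emph{Recursive construction for a class of radial functions I: Ordinary space}, arXiv:math-ph/0011007.
\bibitem{Amri} B.~Amri, \emph{Note on Bessel functions of type $A_{N-1}$}, arXiv:1304.5016.
\bibitem{HR} M.~Halln\"as and S.~Ruijsenaars, \emph{A recursive construction of joint eigenfunctions for the hyperbolic nonrelativistic Calogero--Moser Hamiltonians}, arXiv:1305.4759.
\bibitem{FV} G.~Felder and A.~P.~Veselov, \emph{Baker--Akhiezer function as iterated residue and Selberg-type integral}, Glasgow Math. J. 51A (2009) 59.
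\bibitem{Bre} D.~Brennecken, \emph{Hankel transform, K-Bessel functions and zeta distributions in the Dunkl setting}, arXiv:2303.15952.
\bibitem{XCR} Z.~Xiao, Z.~Chen and S.~Ryu, \emph{Exact joint eigenvalue densities of non-Hermitian random matrices are Calogero scattering states}, arXiv:2609.00164.
\bibitem{Opd} E.~M.~Opdam, \emph{Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group}, Compositio Math. 85 (1993) 333.
\bibitem{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009) 397.
\bibitem{Hel} S.~Helgason, \emph{Geometric Analysis on Symmetric Spaces}, AMS (1994).
\bibitem{MS} U.~Moschella and R.~Schaeffer, \emph{Quantum theory on Lobatchevski spaces}, arXiv:0709.2795.
\bibitem{Vasy} A.~Vasy, \emph{Resolvents, Poisson operators and scattering matrices on asymptotically hyperbolic and de Sitter spaces}, arXiv:1303.5653.
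\bibitem{Che} J.~Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. 18 (1983) 575.
\bibitem{Dun} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. AMS 311 (1989) 167.
\bibitem{Ros} M.~R\"osler, \emph{Dunkl operators: Theory and applications}, arXiv:math/0210366.
\bibitem{Dun88} C.~F.~Dunkl, \emph{Reflection groups and orthogonal polynomials on the sphere}, Math. Z. 197 (1988) 33.
\bibitem{Koo} T.~H.~Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in Special Functions: Group Theoretical Aspects and Applications, Reidel (1984).
\bibitem{Hec} G.~J.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in Harmonic Analysis on Reductive Groups, Birkh\"auser (1991).
\bibitem{Ander} G.~W.~Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. 3 (1991) 415.
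\bibitem{CE} T.~Chmutova and P.~Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory 7 (2003) 641.
\bibitem{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963) 57.
\end{thebibliography}

\end{document}
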